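\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prob}{Problem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\sq}[3]{\blacksquare(#1,#2,#3)}

\begin{document}
\title{Hamilton decompositions of two-ended Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be an infinite abelian group without involutions. We prove that a
locally finite Cayley graph of $\Gamma$ with non-torsion generators decomposes
into spanning double-rays unless a finite cut of the wrong parity prevents it.
This was known for one-ended graphs and for $4$-regular graphs. In particular,
every admissible infinite circulant graph has a Hamilton decomposition, which
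answers a question of Bryant, Herke, Maenhaut and Webb.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{Hamilton decomposition} of a finite graph is a partition of its edges
into spanning cycles. Alspach \cite{A84} asked whether every connected Cayley
graph of even degree on a finite abelian group has one. Bermond, Favaron and
Mah\'eo \cite{BFM89} proved this for degree $4$, and it is open already for
degree $6$.

In an infinite graph the role of a cycle is played by a \emph{double-ray}, an
infinite connected $2$-regular graph, and a \emph{Hamilton decomposition} is a
partition of the edges into spanning double-rays. Let $\Gamma$ be an infinite
abelian group and $S$ a finite generating set. The \emph{Cayley graph}
$G(\Gamma,S)$ has vertex set $\Gamma$ and edges $(x,x+s)$ for $x\in\Gamma$ and
$s\in S$. We assume throughout that $S\cap -S=\emptyset$, so that this is a
simple $2|S|$-regular graph. It always contains a spanning double-ray, by a
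theorem of Nash-Williams \cite{N59}, but it need not have a decomposition.
Indeed, a spanning double-ray crosses every finite cut with two infinite sides
an odd number of times. So the following condition is necessary.
\begin{enumerate}[label=(P)]
\item\label{P} The number of edges in every finite cut with two infinite sides
is congruent to $|S|$ modulo $2$.
\end{enumerate}
In a one-ended graph there are no such cuts, and Erde, Lehner and Pitz proved
the following.

\begin{theorem}[\cite{ELP20}]\label{t:ELP}
If every element of $S$ has infinite order and $G(\Gamma,S)$ is one-ended, then
$G(\Gamma,S)$ has a Hamilton decomposition.
\end{theorem}

The graph $G(\Gamma,S)$ is one-ended unless $\Gamma\cong\Z\oplus F$ with $F$
finite, in which case it has two ends. Much less is known about this case.
Bryant, Herke, Maenhaut and Webb \cite{BHMW18} call a connected Cayley graph of
$\Z$ \emph{admissible} if it satisfies \ref{P}, and they asked whether every
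admissible graph has a Hamilton decomposition. They confirmed this for degree
$4$, for part of the $6$-regular case, and for several families such as
$S=\{1,\dots,k\}$. Erde and Lehner \cite{EL22} then showed that \ref{P} is
sufficient for all connected $4$-regular Cayley graphs of infinite abelian
groups.

Our main theorem extends Theorem~\ref{t:ELP} to two-ended graphs of arbitrary
degree.

\begin{theorem}\label{t:main}
Let $\Gamma$ be an infinite abelian group which is not of the form $\Z\oplus F$
with $F$ finite of even order. Let $S$ be a finite generating set all of whose
elements have infinite order. Then $G(\Gamma,S)$ has a Hamilton decomposition if
and only if it satisfies \ref{P}.
\end{theorem}

This decides the infinite version of Alspach's question for all locally finite
connected Cayley graphs of torsion-free abelian groups. In particular it answers
the question from \cite{BHMW18}.

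\begin{cor}\label{c:circ}
Let $a_1,\dots,a_k$ be distinct positive integers with greatest common divisor
$1$. Then $G(\Z,\{a_1,\dots,a_k\})$ has a Hamilton decomposition if and only if
$a_1+\dots+a_k\equiv k \pmod 2$.
\end{cor}

We follow the plan of \cite{ELP20}: colour the edges, and then prove a covering
lemma by switching colours on $4$-cycles, a tool which is also used by Liu
\cite{L94}. Two ends bring two new difficulties. First, finitely many switchings
cannot change the parity with which a colour crosses a cut, so we have to start
from a non-standard colouring. Its periodic patterns are close relatives of the
$4$-regular constructions in \cite{BHMW18,EL22}. Second, each colour now has
only finitely many components, so there are no untouched double-rays on which to
unload the side effect of a switching. Instead we keep track of how the tails of
the components are paired up, in the manner of Temperley--Lieb and Brauer
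diagrams, and change this pairing when it is in our way.

Section~\ref{s:prelim} fixes notation, and Section~\ref{s:base} constructs the
initial colouring. In Section~\ref{s:cover} we state the Covering Lemma and
deduce Theorem~\ref{t:main} from it. The lemma is proved in
Section~\ref{s:proof}. Section~\ref{s:open} describes the cases that we do not
settle.

\section{Notation and preliminaries}\label{s:prelim}

In view of Theorem~\ref{t:ELP}, we assume from now on that $\Gamma=\Z\oplus F$
with $|F|$ odd, and we write $G=G(\Gamma,S)$. The \emph{height} $h(x)$ of
$x\in\Gamma$ is its first coordinate. Replacing generators by their negatives,
we may assume that $h(s)>0$ for all $s\in S$. An element is \emph{even} or
\emph{odd} according to its height. The even elements form the subgroup
$2\Gamma$, and at least one generator is odd.

For $s\in S$ we call $(x,x+s)$ the \emph{$s$-edge with base point $x$}. The
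$s$-edges on a coset of $\gen s$ form a double-ray, which we call an
\emph{$s$-line}. There are $|\Gamma/\gen s|=|F|h(s)$ such lines, and this number
has the parity of $s$. Each $s$-line has exactly one edge in the cut between
$\{h\le 0\}$ and $\{h>0\}$. Hence \ref{P} implies that
\begin{equation}\label{e:even}
\text{the number of even generators is even.}
\end{equation}
We assume \eqref{e:even} and construct a Hamilton decomposition. This proves
both Theorem~\ref{t:main} and Corollary~\ref{c:circ}.

We use the generators as colours. A \emph{colouring} is a map $E(G)\to S$ in
which every colour class is a spanning $2$-regular subgraph. The components of
the class of $s$ are the \emph{$s$-components}. The \emph{standard colouring}
gives every $s$-edge the colour $s$.

For distinct $s,s'\in S$, the \emph{square} $\sq x s{s'}$ is the $4$-cycle on
$x$, $x+s$, $x+s+s'$, $x+s'$. Suppose that its two $s$-edges have one colour and
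its two $s'$-edges have another. To \emph{switch} the square is to exchange
these two colours on its four edges. The result is again a colouring. The
following facts are immediate; compare \cite[Section~4]{ELP20}.

\begin{lemma}\label{l:switch}
Let $e=(x,x+s)$ and $e'=(x+s',x+s'+s)$ be opposite edges of a square that is
switched. The components containing them change as follows.
\begin{enumerate}[label=(\roman*)]
\item Two distinct double-rays are replaced by two double-rays.
\item A double-ray and a finite cycle are replaced by one double-ray, which has
the same tails as the old one.
\item Suppose that $e$ and $e'$ lie on one double-ray which traverses them in
the same direction, that is, both away from their base points or both towards
them. Then it remains a double-ray with the same tails, and the segment between
$e$ and $e'$ is reversed.
\end{enumerate}
\end{lemma}

A graph is \emph{factor-critical} if deleting any one vertex leaves a graph with
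a perfect matching. Single vertices and odd cycles are examples, and
factor-critical graphs are connected. We use the following standard observation.

\begin{lemma}\label{l:critical}
Suppose that the vertex set of a graph $J$ is partitioned into sets which induce
factor-critical graphs, and let $J'$ arise by contracting these sets. If $J'$
has a matching that misses only the set $U$, then $J-v$ has a perfect matching
for every $v\in U$. In particular, if $J'$ is factor-critical, then so is $J$.
\end{lemma}

\begin{proof}
Represent each edge of the matching by an edge of $J$. These edges and $v$ use
exactly one vertex of each set. Match the remaining vertices inside their sets.
\end{proof}

\section{The base colouring}\label{s:base}

Using \eqref{e:even}, split the even generators into \emph{pairs} in any way.
Consider one pair $\{g,g'\}$, and let $\Lambda=\gen{g,g'}\subseteq 2\Gamma$. The
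cosets of $\Lambda$ are the \emph{cylinders} of the pair. We call $\Lambda$
itself \emph{special} and all other cylinders \emph{standard}. Each cylinder
consists entirely of even or entirely of odd vertices, and all odd cylinders are
standard.

Since $\Lambda$ has rank one, all relations between $g$ and $g'$ are multiples
of a single relation
\[
L'g=Lg' \qquad\text{with } L,L'\ge1 .
\]
Each cylinder contains $L$ lines of $g$ and $L'$ lines of $g'$. The numbers $L$
and $L'$ are not both even, as otherwise $\frac{L'}2g-\frac L2g'$ would be an
involution. They are not both $1$, as $g\ne g'$. So we can name $g$ and $g'$ in
such a way that the pair has one of three types:
\begin{enumerate}[label=(\Alph*)]
\item $L=1$ and $L'\ge2$, so that $g'=L'g$;
\item $L,L'\ge3$ are both odd;
\item $L\ge3$ is odd and $L'$ is even.
\end{enumerate}
A pair with $g'=2g$ is called a \emph{doubling pair}.

We now define a set $D$ of edges in the special cylinder. For types (A) and (B)
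put $\varepsilon=-1$ and $\varepsilon=1$ respectively, put
$d=g+\varepsilon g'$, and let $D$ be the staircase
\[
D=\{(x,x+g),\ (x+g,x+d)\colon x\in\gen d\}.
\]
For a doubling pair this is the set of all $g$-edges and $g'$-edges of
$\Lambda$. For type (C), let $D$ be the zigzag consisting of the edges
\[
(jg,\,jg+g'),\qquad (2jg,\,(2j+1)g),\qquad ((2j+1)g+g',\,(2j+2)g+g')
\qquad (j\in\Z).
\]
In every case, each vertex meets equally many $g$-edges and $g'$-edges of $D$.

\begin{defn}
The \emph{base colouring} $c_0$ is obtained from the standard colouring by
exchanging, for every pair $\{g,g'\}$, the colours $g$ and $g'$ on $D$. Its
monochromatic components are called \emph{strands}.
\end{defn}

We shall see that every strand is a double-ray which is invariant under some
translation of positive height. We orient each strand $P$ from its \emph{left
tail} $P^-$, along which $h\to-\infty$, to its \emph{right tail} $P^+$. An edge
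is \emph{forward} if its strand traverses it away from its base point. The lines
of odd generators, and the lines of a pair in its standard cylinders, are
strands with only forward edges.

A set $Z$ of vertices on an $s$-line is \emph{rich} if it is non-empty and
invariant under a positive multiple of $s$, and if in addition it contains two
vertices $x,x+s$ or is invariant under $4s$. A strand of colour $s$
\emph{follows} an $s$-line if the base points of its forward edges on that line
form a rich set.

\begin{lemma}\label{l:base}
Every colour has an odd number of strands, and every strand is a double-ray
which is invariant under a translation of positive height. Moreover, the
following hold for each pair.
\begin{enumerate}[label=(\roman*)]
\item In types {\rm(A)} and {\rm(B)}, $\Lambda$ contains $L-\varepsilon$ strands
of colour $g$ and $L'-1$ strands of colour $g'$. In type {\rm(A)} all their
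edges are forward. Unless the pair is doubling, each of these strands follows
every line of its own colour in $\Lambda$.
\item In type {\rm(C)}, $\Lambda$ contains $L-1$ strands of colour $g$, and we
can choose distinct $g$-lines which they follow. It contains exactly one strand
of colour $g'$, and this strand follows some $g'$-line.
\item Unless the pair is doubling, for $s\in\{g,g'\}$ the base points of the
edges of colour $s$ on any $s$-line form a rich set.
\end{enumerate}
\end{lemma}

\begin{proof}
In types (A) and (B), the group $\Lambda/\gen d$ is cyclic of order
$n=L'+\varepsilon L$. It is generated by the image of $g$, and also by that of
$g'$. A strand of colour $g$ in $\Lambda$ repeatedly makes $n-1$ steps $+g$ and
then one step $-\varepsilon g'$ in $D$. A strand of colour $g'$ repeatedly makes
$n-1$ steps $+g'$ and then one step $-\varepsilon g$ in $D$. One such round
visits each coset of $\gen d$ in $\Lambda$ once, and the displacements are
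\[
(n-1)g-\varepsilon g'=\varepsilon(L-\varepsilon)d
\qquad\text{and}\qquad
(n-1)g'-\varepsilon g=\varepsilon(L'-1)d .
\]
As $\varepsilon d$ has positive height, this gives the number of strands, their
periodicity, and the claim about forward edges. Successive runs of $n-1$ steps
lie on neighbouring lines, so for $n\ge 2$ each strand has such runs on every
line of its colour in $\Lambda$. If $n\ge3$, a run has two consecutive edges. If
$n=2$, then $g'=3g$ and both displacements equal $4g$. If $n=1$, the pair is
doubling. This proves (i), and (iii) for these types.

In type (C), the $g$-lines $\gen g$ and $g'+\gen g$ are replaced by one strand,
which zigzags between them and uses every second edge of each, forwards. The
other $g$-lines are unchanged. Deleting $D$ from the $g'$-lines in $\Lambda$
leaves paths $B_j$ from $jg+g'$ to $jg+Lg'=(j+L')g$, for $j\in\Z$, each with
$L-1\ge2$ edges. The new edges of colour $g'$ join the first vertices of $B_j$
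and $B_{j+1}$ when $j$ is odd. Since $L'$ is even, they join the last vertices
when $j$ is even. So we obtain a single strand, which is invariant under $2g$
and traverses $B_j$ forwards for even $j$. This proves (ii) and (iii).

Finally, an odd generator has an odd number of lines. An even generator has an
even number of lines, and we have just seen that the numbers of its lines and of
its strands in $\Lambda$ differ in parity.
\end{proof}

As there are finitely many strands and $\Gamma$ has rank one, every generator
has a positive multiple which preserves all strands. So every square recurs, on
the same strands, arbitrarily far to the left and to the right.

\section{The covering lemma and a high-level proof of
Theorem~\ref{t:main}}\label{s:cover}

Call a colouring \emph{tame} if it differs from $c_0$ on only finitely many
edges and has no finite monochromatic cycle.

\begin{lemma}[Covering Lemma]\label{l:cover}
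For every tame colouring $c$, every colour $t$ and every finite set
$X\subseteq\Gamma$, there is a tame colouring which agrees with $c$ on all edges
meeting $X$ and in which one $t$-component contains $X$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:main} given Lemma~\ref{l:cover}]
Enumerate $\Gamma$ as $v_1,v_2,\dots$, and let $t_1,t_2,\dots$ be a sequence in
which every colour occurs infinitely often. Start with $c_0$ and $X_1=\{v_1\}$.
Given $c_{n-1}$ and $X_n$, apply the lemma with colour $t_n$ to obtain $c_n$.
Choose a finite path $W_n$ of colour $t_n$ in $c_n$ which contains $X_n$, and
put $X_{n+1}=V(W_n)\cup\{v_{n+1}\}$.

The edges meeting $X_n$ keep their colour from stage $n$ on. So the $c_n$
converge to a colouring in which each $W_n$ still has colour $t_n$. Each class
of this colouring is spanning and $2$-regular. It is also connected, since any
two vertices lie on some $W_n$ of that colour. Hence it is a spanning
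double-ray.
\end{proof}

\section{Proof of the Covering Lemma}\label{s:proof}

\subsection{Blanket assumption}
Fix the colour $t$ and the finite set $X$. In a tame colouring every
monochromatic component is a double-ray, and each of its two tails is eventually
a tail of a strand. Two tails of strands are \emph{partners} if they belong to
the same component. So each tail has exactly one partner.

Given a tame colouring, choose for each strand a right tail which avoids $X$ and
all edges whose colour differs from that in $c_0$. All edges of sufficiently
large height lie on these tails, and we say that they are \emph{far to the
right}. This notion always refers to the current colouring. We describe all
constructions on the right. Those on the left are their mirror images, because
$c_0$ is periodic and the standard colouring is invariant under $x\mapsto-x$.

\subsection{Overview of proof}
A switching can join two components of colour $t$, but it may also close a
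finite cycle in the other colour involved. We call two strands linked if they
can be joined without such damage, possibly after some preparation in the other
colours. Section~\ref{ss:links} shows that a connected graph of links with a
near-perfect matching is all that we need. Odd colours can never be an obstacle
(Section~\ref{ss:oddside}), and this yields the links for even $t$
(Section~\ref{ss:even}). For odd $t$ we prepare inside the standard cylinders
instead (Section~\ref{ss:odd}).

\subsection{Turns and links}\label{ss:links}
Suppose we switch a square far to the right whose two edges of some colour lie
on the strands $P$ and $Q$. By Lemma~\ref{l:switch}, no finite cycle of that
colour arises in either of the following cases:
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} $P\ne Q$, and $P^+$ and $Q^+$ are not partners;
\item\label{S2} $P=Q$, and both edges are forward.
\end{enumerate}
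If \ref{S1} holds and both edges are forward, we call the change in this colour
a \emph{turn} of $P$ and $Q$. A turn replaces two components by two new ones.
The first has the tails $P^+$ and $Q^+$ and avoids $X$. The second has the
former partners of $P^+$ and $Q^+$ as its tails, and it contains all vertices of
$X$ from both old components.

\begin{defn}
Two distinct strands $P,Q$ of colour $t$ are \emph{linked} if the following
holds, together with its mirror image. From every tame colouring in which $P^+$
and $Q^+$ are not partners, switchings far to the right lead to a tame colouring
in which the class of $t$ has changed by just one turn of $P$ and $Q$.

A strand $R\ne P,Q$ of colour $t$ \emph{absorbs} $\{P,Q\}$ if the following
holds, together with its mirror image. From every tame colouring in which $P^+$
and $Q^+$ are partners, switchings far to the right lead to a tame colouring
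with the same partners in colour $t$, such that the vertices of $X$ on the
component of $P^+$ have moved to the component of $R^+$, and no other vertex of
$X$ has moved.
\end{defn}

If $P$ is linked to both $Q$ and $R$, then $R$ absorbs $\{P,Q\}$: first turn $P$
and $R$, and then turn $P$ and $Q$.

\begin{lemma}\label{l:scheme}
Suppose that the strands of colour $t$ can be partitioned into one strand $R$
and sets $N_1,\dots,N_m$ of two linked strands, such that each $N_j$ is absorbed
by $R$ or by a strand in $N_1\cup\dots\cup N_{j-1}$. Then the Covering Lemma
holds for $t$. In particular, it holds if the graph of links is connected and
has a matching that misses only one strand.
\end{lemma}

\begin{proof}
For $j=1,\dots,m$, turn the two strands of $N_j$ on the right, unless their
right tails are already partners. This does not disturb the sets treated before,
so in the end the right tails in each $N_j$ are partners. Now absorb
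$N_m,\dots,N_1$ in this order. Afterwards, the component of $R^+$ is the only
$t$-component with both a left and a right tail, and every other $t$-component
meeting $X$ has two left tails.

Repeat the procedure on the left. Each of the initial turns acts on two
components with at most one right tail between them. So after these turns it is
still true that every $t$-component meeting $X$ has a left tail. The absorptions
then move all of $X$ to the component of $R^-$.

For the last sentence of the lemma, contract the edges of the matching and order
them by their distance from the unmatched strand.
\end{proof}

\subsection{Switching with an odd colour}\label{ss:oddside}

\begin{lemma}\label{l:odd}
Let $a\in S$ be odd, let $s\in S\setminus\{a\}$, and let $Z$ be a rich set on an
$s$-line. For every tame colouring there are $x\in Z$, arbitrarily far to the
right, such that the $a$-lines through $x$ and $x+s$ satisfy \ref{S1} or
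\ref{S2}.
\end{lemma}

\begin{proof}
If $s\in\gen a$, then \ref{S2} holds. Otherwise the order of $s$ in
$\Gamma/\gen a$ is odd and at least $3$. Since $Z$ is rich, there are
$x,x'\in Z$, arbitrarily far to the right, with $x'\equiv x+s$ modulo $\gen a$.
(If $Z$ is invariant under $4s$, we use here that the order is odd.) The
$a$-lines through $x$, $x+s$ and $x+2s$ are distinct, and the right tail of the
second is not the partner of both the other right tails. So $x$ or $x'$ will do.
\end{proof}

For such an $x$, the $a$-edges of $\sq xsa$ and of $\sq{x-a}sa$ lie on these two
lines. So switching either square creates no finite cycle of colour $a$. Taking
$s=t$ gives the following.

\begin{cor}\label{c:oddlink}
Let $a\in S\setminus\{t\}$ be odd, and let $P$ be a strand of colour $t$ which
follows the $t$-line $\ell$. If $\ell+a$ or $\ell-a$ is a strand other than $P$,
then it is linked to $P$.
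\end{cor}

\subsection{The even colours}\label{ss:even}
Let $t$ be even, and fix an odd generator $a$.

\begin{lemma}\label{l:evenlink}
Let $s\neq t$ be an even generator which is not the element $g'$ of a doubling
pair, and let $\ell$ be a $t$-line of odd vertices. Then $\ell$ and $\ell+s$ are
equal or linked.
\end{lemma}

\begin{proof}
Suppose that $\ell\ne\ell+s$, and take a square $\sq xts$ with $x\in\ell$. Its
vertices are odd, so its $s$-edges lie on $s$-lines $P$ and $Q$ which are
strands. If $P=Q$, or if $P^+$ and $Q^+$ are not partners, we simply switch a
copy of this square far to the right.

Suppose that $P^+$ and $Q^+$ are partners. We may assume that the base points of
the edges of colour $s$ on the line $P+a$ form a rich set $Z$. Unless $s$
belongs to a doubling pair, this is Lemma~\ref{l:base}(iii). If it does, then
$s=g$, so $P$ and $Q$ lie in different cylinders. Hence one of $P+a$ and $Q+a$
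lies in a standard cylinder, and we may exchange the names of $P$ and $Q$.

Choose $z\in Z$ by Lemma~\ref{l:odd} and switch $\sq{z-a}sa$. One of its
$s$-edges lies on $P$ and the other on a strand of even vertices, so \ref{S1}
holds in colour $s$. The new colouring is tame, the class of $t$ is unchanged,
and $P^+$ is no longer the partner of $Q^+$. We can now switch a copy of the
original square further to the right.
\end{proof}

\begin{proof}[Proof of the Covering Lemma for even $t$]
Let $\{g,g'\}$ be the pair containing $t$. Call a strand of colour $t$ standard
or special according to its cylinder.

We first show that the links among the standard strands form a connected graph.
By Lemma~\ref{l:evenlink}, every odd $t$-line $\ell$ is connected to $\ell+s$
for every even generator $s$. In particular, the $t$-lines of any one odd
cylinder are connected. Let $b$ be an odd generator. By
Corollary~\ref{c:oddlink}, every even standard line $\ell$ is linked to
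$\ell\pm b$. Translation by $b$ arranges the cylinders in cycles, and each of
these contains at most one special cylinder. Going round such a cycle in a
suitable direction, we see that every odd line $\ell$ is connected to $\ell+2b$.
The even generators and the elements $2b$ generate $2\Gamma$. So all odd lines
are connected to each other, and hence so are all standard strands.

Match every even standard line $\ell$ to $\ell+a$. This leaves the special
strands and the lines in $\Lambda+a$. There are three cases.

\smallskip
\emph{Case 1: the pair is not doubling, and either it has type {\rm(A)} or
{\rm(B)}, or $t=g$.} By Lemma~\ref{l:base}, the number of special strands
differs by one from the number of lines in $\Lambda+a$. By the same lemma and
Corollary~\ref{c:oddlink}, every special strand is linked to one of these lines,
and the links between the two sets contain a matching that misses only one
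strand. So Lemma~\ref{l:scheme} applies.

\smallskip
\emph{Case 2: the pair has type {\rm(C)} and $t=g'$.} The only special strand is
linked to a line in $\Lambda+a$. Translation by $g$ permutes the $L'$ lines in
$\Lambda+a$ cyclically, and $L'$ is even. So Lemma~\ref{l:evenlink} provides a
perfect matching of these lines, and Lemma~\ref{l:scheme} applies again.

\smallskip
\emph{Case 3: $g'=2g$.} Let $C=\Lambda$ if $t=g$, and $C=\Lambda+a$ if $t=g'$.
In $c_0$, the $2g$-edges of $C$ form two strands $P,Q$ of colour $t$, and its
$g$-edges form a single strand of the other colour of the pair. The $g$-edges of
the remaining one of $\Lambda$ and $\Lambda+a$ form a strand $R$ of colour $t$.
All these edges are forward. Switching $\sq xg{2g}$ with $x\in C$ is harmless
for the other colour by \ref{S2}, so $P$ and $Q$ are linked.

We claim that $R$ absorbs $\{P,Q\}$. Let $P^+$ and $Q^+$ be partners. Choose
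$x\in C$ far to the right by Lemma~\ref{l:odd}, applied with $s=g$ and $Z=C$,
and switch $\sq xg{2g}$. The component of $P^+$ splits into a double-ray with
the same tails, which avoids $X$, and a finite cycle through the edge $(x,x+g)$.
Now switch the square formed by this edge, its translate by $\pm a$ on $R$, and
two $a$-edges. By Lemma~\ref{l:switch}(ii), this merges the cycle into the
component of $R^+$. By the choice of $x$, no finite cycle of colour $a$ arises.
This proves the claim.

Put $N_1=\{P,Q\}$. The standard strands are connected by links, and they include
either $R$ or both of $P$ and $Q$. So the sets $\{\ell,\ell+a\}$ can be ordered
as Lemma~\ref{l:scheme} requires.
\end{proof}

\subsection{The odd colours}\label{ss:odd}
Let $t$ be odd, so that its strands are the $t$-lines. It may be the only odd
colour, so we cannot prepare a switching as in Lemma~\ref{l:evenlink}. We use
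the following substitute.

\begin{lemma}\label{l:free}
Let $\{s,s'\}$ be a pair whose cylinders contain at least two $s$-lines, and let
$P$ be an $s$-line in a standard cylinder $C$. Suppose that, in a tame
colouring, the partner of $P^+$ belongs to a strand outside $C$. Then switchings
in $C$, far to the right and involving only the colours $s$ and $s'$, lead to a
tame colouring in which the partner of $P^+$ belongs to a line in $C$.
\end{lemma}

\begin{proof}
Take $x\in P$ far to the right. Switching $\sq xs{s'}$ or $\sq{x+s}s{s'}$ is a
turn of $P$ and $P+s'$. If $C$ contains only one $s'$-line, then \ref{S2} holds
in colour $s'$. If it contains at least three, then the $s'$-lines through $x$,
$x+s$ and $x+2s$ are distinct, so one of the two squares satisfies \ref{S1}. In
both cases one switching suffices.

It remains to treat the case of exactly two $s'$-lines. Then $2s=Ls'$ with
$L\ge3$. Switch first $\sq xs{s'}$ and then $\sq{x+s-s'}s{s'}$. In colour $s$,
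this is a turn of $P$ and $P+s'$, followed by a turn of $P$ and the third line
$P-s'$. In colour $s'$, the two lines are only rerouted. The line through $x$
now runs
\[
\dots,\ x,\ x+s,\ x+2s=x+Ls',\ \dots,
\]
and the line through $x+s$ now runs
\[
\dots,\ x+s-s',\ x+(L-1)s',\ x+(L-2)s',\ \dots,\ x+s',\ x+s+s',\ \dots .
\]
Together they cover the same vertices as before, so no finite cycle arises.
\end{proof}

\begin{lemma}\label{l:oddlinks}
Let $x\in\Gamma$ and $s\in S\setminus\{t\}$. The $t$-lines through $x$ and $x+s$
are equal or linked in each of the following cases, where $\{g,g'\}$ is the pair
containing $s$ if $s$ is even.
\begin{enumerate}[label=(\arabic*)]
\item $s$ is odd.
\item The pair has type {\rm(B)}.
\item The pair has type {\rm(C)}, and $s=g$ or $x\notin\gen{g,t}$.
\item The pair is doubling, $s=g'$, and $x\notin\gen{g,t}$.
\item The pair has type {\rm(A)}, $s=g$, and $L'\ge3$ or $x\in\gen{g,t}$.
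\end{enumerate}
\end{lemma}

\begin{proof}
Case (1) is Corollary~\ref{c:oddlink}. So let $s$ be even and suppose that the
two lines are distinct. Call the $s$-edges with base point in $x+\gen t$
\emph{rungs}. Since $t$ is odd, the rungs are alternately even and odd. Any even
rung $e$ forms a square with a neighbouring odd rung $e'$ and two $t$-edges.
Here $e'$ lies in a standard cylinder which does not contain $e$. Our aim is to
switch such a square far to the right.

\smallskip
\emph{Cases {\rm(2)--(4)}.} We claim that some even rung $e$ is not in $D$.
Consecutive even rungs differ by $2t$, and $h(2t)\equiv2\pmod 4$.

In case (2), the base points of the $s$-edges in $D$ form a coset of $\gen d$.
Since $L$ and $L'$ are odd, the even numbers $h(g)$ and $h(g')$ are divisible by
the same power of $2$. Thus $4$ divides $h(d)$, so $2t\notin\gen d$, and the
claim follows.

In case (3) with $s=g$, suppose that all even rungs are in $D$. Then they all
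lie on two neighbouring lines among the $L\ge3$ lines of $g$ in $\Lambda$. As
they form an arithmetic progression, they all lie on one line. The edges of $D$
on that line have base points in a single coset of $\gen{2g}$. This is
impossible, because $4$ divides $h(2g)$.

In case (3) with $s=g'$, and in case (4), the $s$-edges of $D$ have their base
points in $\gen g$, so no rung is in $D$. This proves the claim.

Thus $e$ and $e'$ both have colour $s$, and they lie on distinct strands. If the
right tails of these strands are partners, apply Lemma~\ref{l:free} to the line
of $e'$. Now \ref{S1} holds in colour $s$, and we switch a copy of the square
further to the right.

\smallskip
\emph{Case {\rm(5)}.} Choose the square far to the right. If $L'=2$, choose it
with $e$ in $\Lambda$, so that $e$ has colour $g'$. Write $e'=(z,z+g)$. The
cylinder of $e'$ contains only one $g$-line. So, by \ref{S2}, switching a square
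$\sq yg{g'}$ in this cylinder creates no finite cycle of colour $g$.

Suppose first that $e$ has colour $g$, so that $L'\ge3$. If \ref{S1} holds for
$e$ and $e'$, we are done. Otherwise they lie on one component, which traverses
them in opposite directions since both are forward. The $g'$-lines through
$z-2g$, $z-g$ and $z$ are distinct. Hence, for some $y\in\{z-2g,z-g\}$, the
square $\sq yg{g'}$ satisfies \ref{S1} in colour $g'$. Switch it. In colour $g$
this reverses the segment from $y+g$ to $y+L'g$, which contains $e'$ but not
$e$. By Lemma~\ref{l:switch}(iii), we can now switch the original square.

Suppose finally that $e$ has colour $g'$. Let $P$ and $Q$ be the distinct
$g'$-lines through $z$ and $z+g$. If $P^+$ and $Q^+$ are not partners, switch
$\sq{z-g'}g{g'}$. Then $e'$ has colour $g'$, and its component consists of $e'$
and two rays in $P$ and $Q$. If they are partners, switch $\sq zg{g'}$ instead.
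Then $e'$ has colour $g'$ and lies on a finite cycle, which is the only finite
monochromatic cycle. In both situations $e$ lies on a different $g'$-component,
and this is a double-ray. By Lemma~\ref{l:switch}(i) or (ii), switching the
original square now gives a tame colouring.
\end{proof}

\begin{proof}[Proof of the Covering Lemma for odd $t$]
Let $J$ be the graph of links. Its vertex set is the group $\Gamma/\gen t$,
which has odd order. Let $s_1,\dots,s_r$ be the generators other than $t$ and
the elements $g'$ of the pairs of types (A) and (C). Put
$\Delta_j=\gen{t,s_1,\dots,s_j}$.

We show by induction on $j$ that the $t$-lines in any coset $x+\Delta_j$ induce
a factor-critical subgraph of $J$. This is trivial for $j=0$, so let $j\ge1$. By
Lemma~\ref{l:oddlinks}, there is some $s\in\{s_j,2s_j\}$ such that the lines
through $x+ms$ and $x+(m+1)s$ are equal or linked for all $m\in\Z$. Indeed, we
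can take $s=s_j$, unless $s_j$ is the element $g$ of a doubling pair and
$x\notin\gen{g,t}$; in that case we take $s=2g$. Either way, $s$ generates the
cyclic group $\Delta_j/\Delta_{j-1}$, whose order is odd. So contracting the
cosets of $\Delta_{j-1}$ in $x+\Delta_j$ gives a single vertex or a graph with a
spanning odd cycle. Lemma~\ref{l:critical} completes the induction.

Put $\Delta=\Delta_r$. The group $\Gamma/\Delta$ is generated by the elements
$g'$ of the pairs of type (C). Let $K$ be its Cayley graph with respect to these
generators. By the same induction, $K$ is factor-critical. Since
$\gen{g,t}\subseteq\Delta$ for each such pair, Lemma~\ref{l:oddlinks}(3) shows
that each edge $(y+\Delta,\,y+g'+\Delta)$ of $K$ with $y\notin\Delta$ is
represented by a link.

The represented edges form a connected spanning subgraph of $K$, because each
cycle generated by one $g'$ loses at most one edge. They include all edges of
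$K-\Delta$, and hence a perfect matching of $K-\Delta$. Therefore $J$ is
connected and, by Lemma~\ref{l:critical}, has a matching that misses only one
vertex. So Lemma~\ref{l:scheme} applies.
\end{proof}

\section{Open problems}\label{s:open}

One would like to know that \ref{P} is sufficient for all locally finite
connected Cayley graphs of even degree on infinite abelian groups.
Theorem~\ref{t:main} falls short of this in two ways.

First, it excludes the groups $\Z\oplus F$ with $|F|$ even. There every
generator has an even number of lines, and \ref{P} says that $|S|$ is even. No
colour can then be left standard, and Lemma~\ref{l:odd} has no counterpart. The
case $|S|=2$ is settled in \cite{EL22}.

\begin{prob}
Let $F$ be a finite abelian group of even order, and let $S$ be a generating set
of $\Z\oplus F$ consisting of an even number of non-torsion elements. Does
$G(\Z\oplus F,S)$ have a Hamilton decomposition?
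\end{prob}

Second, like Theorem~\ref{t:ELP}, it excludes generators of finite order. These
bring in a finite problem. Let $H$ be a connected $2k$-regular Cayley graph of a
finite abelian group. A Hamilton decomposition of the Cartesian product
$H\square\Z$ restricts to a decomposition of $H$ into $k+1$ linear forests, and
one of $H\square\Z^2$ restricts to a decomposition into $k+2$ linear forests.
The first bound is the one predicted by the Linear Arboricity Conjecture
\cite{AEH80}, which is open; see \cite{CDGHMM25} for recent progress. We do not
know a proof of the second bound either. So the problem on torsion generators
posed in \cite{ELP20} contains the following one.

\begin{prob}
Can every $2k$-regular Cayley graph of a finite abelian group be decomposed into
$k+2$ linear forests?
\end{prob}

\end{document}
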